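# Exponentially dark cavities in strongly driven networks of atom-cavity systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the cavity dark mode of distant atom-cavity systems from one excitation to macroscopic excitation, and from two nodes to arbitrary networks. We work with the quantum master equation, without linearizing, factorizing or eliminating any field. For negligible spontaneous emission, and under a sufficient condition on the drive and damping, we prove that driving the link fibers excites a finite fraction of the atoms while the photon number at the atoms is exponentially small in the atom number. The exponent is obtained exactly. For sufficiently damped cavities this holds arbitrarily close to a sharp saturation threshold, above which the photon number is extensive. With spontaneous emission, we bound the local photon number from below and show that the single-atom dark mode saturates at the optimal order.

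---

Quantum networks require control of atoms that are far apart [1]. When the nodes are cavities joined by bi-directional fibers, this control acts through normal modes of the whole network. Modes that avoid its lossy parts are especially useful, for example for state transfer and gates [2,3].

All-fiber cavity quantum electrodynamics has made such modes observable [4]. White *et al.* [5] observed the cavity dark mode, in which two atomic ensembles share an excitation with a link fiber while their own cavities stay empty. They also saw this resonance fade at high power, and interpreted the effect as nonlocal saturation of the atoms. Their dark state holds one excitation, and their saturation model is semiclassical. Later treatments of this system concern its linear response or single-excitation dynamics [6,7]. They leave open how dark the cavities can be when the atoms are strongly excited.

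The closest results at strong excitation concern one ensemble in one cavity. Eliminating the cavity gives the solvable model of cooperative resonance fluorescence [8,9]. Somech and Shahmoon [10] showed that its steady state below threshold is an almost exact eigenstate of the collective lowering operator, and estimated the exponentially small error. With the cavity retained, mean-field theory and Gaussian fluctuations give a stable solution with the field in vacuum [11,12], and the associated transition has been observed [12]. These expansions do not determine the residual photon number. Nor do they show that the steady state of a finite system lies near that solution, which can coexist with a limit cycle [11].

In this paper we answer both questions for whole networks, under the condition stated in Eq. (3). The threshold, the spin state and the function $I(m)$ below are known from the single-ensemble problem [8–10]. What is new, to our knowledge, is the proof that they govern the true steady state of atoms coupled to dynamical, lossy fields, together with matching upper and lower bounds on the local photon number.

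Consider cavities $a_i$ joined in any pattern by link modes $b_l$. Cavity $i$ holds $N_i$ identically coupled atoms. We work in their permutation-symmetric subspace, which is conserved and contains the ground state. The collective lowering operator is $S_i$ and the number of excited atoms is $\hat k_i$. The links are driven at the atomic frequency, so that ($\hbar=1$)

$$
H=\sum_i\Delta_i a_i^\dagger a_i+\sum_l\delta_l b_l^\dagger b_l+\Big[\sum_i a_i^\dagger\Big(g_iS_i+\sum_l v_{il}b_l\Big)+\sum_l\mathcal E_l b_l^\dagger+\text{H.c.}\Big],
$$

$$
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_i\kappa_i\mathcal D[a_i]\rho+\sum_l\Gamma_l\mathcal D[b_l]\rho. \tag{1}
$$

Here $\mathcal D[O]\rho=2O\rho O^\dagger-O^\dagger O\rho-\rho O^\dagger O$. All $g_i,\kappa_i,\Gamma_l$ are positive, and the detunings are arbitrary. We define

$$
\beta_l=\frac{-i\mathcal E_l}{\Gamma_l+i\delta_l},\qquad \alpha_i=\frac1{g_i}\sum_l v_{il}\beta_l,\qquad m_i=\frac{2|\alpha_i|}{N_i}.
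$$

Thus $m_i$ is the dipole that cancels the field entering cavity $i$, in units of the largest available dipole. We assume that not all $m_i$ vanish. Large $N$ means that $N_i/N$, $g_i\sqrt N$, $\mathcal E_l/\sqrt N$ and all other rates are fixed. The $m_i$ are then fixed too.

When all $m_i<1$, the strongly excited form of the cavity dark mode is

$$
|\Psi\rangle=|0\rangle_{\rm cavities}\bigotimes_l|\beta_l\rangle\bigotimes_i|\varphi_i\rangle,\qquad
|\varphi_i\rangle\propto\sum_{k=0}^{k_+}\frac{(-\alpha_i)^k}{\mu_1\cdots\mu_k}|k\rangle. \tag{2}
$$

Here $|\beta_l\rangle$ is a coherent state, $|k\rangle$ is the Dicke state with $k$ excitations, $\mu_k=\sqrt{k(N_i-k+1)}$, and $k_+$ is the largest $k$ with $\mu_k>|\alpha_i|$. Each $|\varphi_i\rangle$ is a state of the type introduced in Ref. [10]. For two cavities on one link, the one-excitation part of $|\Psi\rangle$ is the dark state of Ref. [5].

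Two numbers characterize the network. The first is $r=\max_i g_i^2N_i/\kappa_i^2$. The second, $s$, is the spectral norm of the block matrix $\big(\operatorname{diag}(\Delta_i/\kappa_i),\ v_{il}/\sqrt{\kappa_i\Gamma_l}\big)$. Appendix A constructs a universal function $\eta(m)<1$ on $0\le m<1$, with $\eta(m)=6m$ for $m<1/6$. Our condition is

$$
(1+r)\eta^2+s\eta<1,\qquad \eta=\max_i\eta(m_i). \tag{3}
$$

Every network satisfies it up to a nonzero value of $\max_i m_i$ that is independent of $N$. Any drive with all $m_i<1$ satisfies it once the $\kappa_i$ exceed finite values, also independent of $N$.

Write $\bar n=\sum_i\langle a_i^\dagger a_i\rangle$ for the local photon number, and set

$$
I(m)=2\left[\operatorname{artanh}\sqrt{1-m^2}-\sqrt{1-m^2}\right],\qquad \mathcal I=\min_iN_iI(m_i),
$$

with $I(0)=\infty$. The results are as follows.

**(i) Remote excitation.** If all $m_i<1$ and Eq. (3) holds, every steady state satisfies

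$$
\bar n=e^{-\mathcal I+O(\ln N)},\qquad 1-\langle\Psi|\rho|\Psi\rangle\le e^{-\mathcal I+O(\ln N)},\qquad
\frac{\langle\hat k_i\rangle}{N_i}\to\frac{1-\sqrt{1-m_i^2}}2. \tag{4}
$$

Starting from the empty network, $\int_0^t\bar n\,dt'\le O(N)+t\,e^{-\mathcal I+O(\ln N)}$.

**(ii) Saturation.** If some $m_i>1$, every steady state of any network has $\bar n=\Theta(N)$. For a single resonant link, the normalized transmission $\langle b^\dagger b\rangle/|\beta|^2$ then stays below one by a finite amount. In case (i) it equals one up to an exponentially small error.

**(iii) Lifetime.** If all $m_i<1$, then even without Eq. (3) a system prepared in $|\Psi\rangle$ obeys $\|\rho(t)-|\Psi\rangle\langle\Psi|\|_1\le t\,e^{-\mathcal I/2+O(\ln N)}$.

The last two results include spontaneous emission, through a term $(\gamma/2)\mathcal D[\sigma^-]$ for each atom.

**(iv) Minimum local field.** If an atom has single-atom coupling $g$ to cavity $i$ and steady-state excitation probability $p$, then

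$$
\langle a_i^\dagger a_i\rangle\ge\frac{\gamma^2p}{4g^2}. \tag{5}
$$

This holds for any network and any drive of its fields, with unequal couplings and dephasing allowed.

**(v) Optimal nonlocal saturation.** Take one atom per cavity and one resonant link, with real couplings $v_i\ne0$. Multiply $g_i,v_i,\kappa_i,\Delta_i$ by $\lambda\to\infty$ at fixed $\gamma,\Gamma>0$ and $\mathcal E\neq0$. Then $\bar n=\Theta(\lambda^{-2})$, the lowest order that Eq. (5) permits, and the dark-state population is

$$
P_{\rm CD}=\frac{|\mathcal E|^2\cos^2\vartheta}{\Gamma_D^2+2|\mathcal E|^2\cos^2\vartheta}+O(\lambda^{-1}). \tag{6}
$$

Here $\tan^2\vartheta=\sum_iv_i^2/g_i^2$ and $\Gamma_D=\Gamma\cos^2\vartheta+(\gamma/2)\sin^2\vartheta$.

Result (i) is the central one. The links hold $O(N)$ photons and the atoms can be brought arbitrarily close to half excitation, yet the cavities around them are exponentially dark. Cavity linewidths and detunings enter Eq. (3) but not the exponent. A drive on cavity $i$ merely shifts $\alpha_i$, so Eq. (4) also gives the residual photon number for the single-cavity model of Ref. [12].

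Equation (3) is sufficient, and we do not claim that it is necessary. Some restriction is to be expected, since underdamped cavities have a competing mean-field attractor below threshold [11]. Result (iv) shows that the neglect of spontaneous emission in (i) is essential. It also implies that steady saturation with much less than one local photon requires $g\gg\gamma$ for a single atom. Strong collective coupling is not enough.

In conclusion, the cavity dark mode persists as an almost pure many-body steady state at macroscopic excitation, and we have found the exact exponent of its residual light. With spontaneous emission, nonlocal saturation has a minimum photon cost whose order is attainable. It remains open which attractor dominates when Eq. (3) fails, and how (i) changes for unequal couplings within an ensemble.

## Appendix A: Single-mode quantum model

Throughout, $N$ is sufficiently large, and $K$ denotes positive constants that are independent of $N$ and may change from line to line.

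The displacement $b_l\to b_l+\beta_l$ removes the drive and leaves the dissipators in Eq. (1) unchanged. The Hamiltonian becomes

$$
H=\sum_i\Delta_ia_i^\dagger a_i+\sum_l\delta_lb_l^\dagger b_l+\sum_i\big[a_i^\dagger(g_ic_i+B_i)+\text{H.c.}\big],
$$

where $c_i=S_i+\alpha_i$ and $B_i=\sum_lv_{il}b_l$. Let $n_{\rm ph}$ be the total photon number in this frame. Atomic operators are bounded and every mode is damped, so each power of $n_{\rm ph}$ has negative drift at large photon number. Steady states therefore exist [13] and have finite moments, and we may average the Heisenberg equations below.

### 1. The many-body dark state

In this subsection and the next we treat one ensemble and drop its index. A phase rotation makes $\alpha=mN/2$ positive. We take $0<m<1$. The case $m=0$ is covered by $\varphi=|0\rangle$ and, in the next subsection, $f=\hat k$.

In the Dicke basis,

$$
(c\psi)(k)=\alpha\psi(k)+\mu_{k+1}\psi(k+1),\qquad \mu_{N+1}=0.
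$$

We have $\mu_k>\alpha$ exactly when $k_-<k\le k_+$, where $k_\pm/N\to(1\pm z)/2$ and $z=\sqrt{1-m^2}$. Set $\Pi=\prod_{k_-<k\le k_+}\mu_k/\alpha$. Replacing the sum of logarithms by an integral gives

$$
\ln\Pi^2=N\int_0^z\ln\frac{1-\xi^2}{m^2}\,d\xi+O(1)=NI(m)+O(1).
$$

The nonzero entries of $c^{-1}$ have modulus $\alpha^{-1}\prod_{j<k\le j'}\mu_k/\alpha$ with $j\le j'$. The largest is $\Pi/\alpha$. The smallest singular value $\epsilon$ of $c$ therefore lies between $\alpha/[(N+1)\Pi]$ and $\alpha/\Pi$, so

$$
\epsilon^2=e^{-NI(m)+O(\ln N)}. \tag{A1}
$$

This agrees with the estimate of Ref. [10].

All other singular values are at least $m/4$. To see this, suppose $\psi(k_-)=0$ and solve for $\psi$ in terms of $c\psi$. Run the recursion downward from $k_-$, upward from $k_-$ to $k_+$, and downward from $N$ to $k_++1$. Each step divides by the larger of $\alpha$ and the relevant $\mu$, so

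$$
|\psi(k)|\le\alpha^{-1}\sum_j|(c\psi)(j)|.
$$

Hence $\|\psi\|\le(N+1)\|c\psi\|/\alpha\le4\|c\psi\|/m$ on a subspace of codimension one, and the min-max principle gives the claim. If $P$ projects on the lowest right singular vector $\varphi_0$, then

$$
1-P\le16m^{-2}c^\dagger c. \tag{A2}
$$

For the state in Eq. (2), $c\varphi=\alpha\varphi(k_+)|k_+\rangle$, so $\|c\varphi\|\le\alpha/\Pi$. Equation (A2) and the triangle inequality for angles between vectors give

$$
1-|\varphi\rangle\langle\varphi|\le Kc^\dagger c+e^{-NI(m)+O(\ln N)}. \tag{A3}
$$

Successive amplitudes of $\varphi$ have ratio $\alpha/\mu_k$ in modulus. They peak at $k_-$ and are exponentially small at any distance proportional to $N$ from it. Thus $\langle\varphi|\hat k|\varphi\rangle/N\to(1-z)/2$.

### 2. An atomic Lyapunov operator

The key step is to find an atomic observable whose change offsets the energy that the atoms exchange with their cavity. We show that there is a Hermitian $f$, with $\|f\|\le KN$, for which $e=[c,f]-c$ satisfies

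$$
e^\dagger e\le\eta(m)^2c^\dagger c+KN^2\epsilon^2. \tag{A4}
$$

Without drive, $f=\hat k$ gives $e=0$. With drive, this choice leaves $e=-\alpha$, which is macroscopic.

*Step 1: the commutator.* Choose $0<\zeta<1$ with $m<\sqrt{1-\zeta^2}$. Let $\theta(k)$ rise linearly from 0 to 1 across $|k-N/2|\le\zeta N/2$ and be constant on either side. Define

$$
h(k)=\frac{1-\theta(k)}{N-k}-\frac{\theta(k)}{k+1},\qquad \chi(k)=(N+1)\theta(k-1),\qquad f_0=c^\dagger hc+\chi.
$$

The first term of $h$ is omitted where $\theta=1$. Functions of $k$ act as diagonal operators, and $\|f_0\|\le KN$.

A prime denotes a forward difference, so $[S,h]=h'S$. Direct substitution gives $\mu_k^2h(k-1)=k-\chi(k)$ for $0\le k\le N+1$, and hence $[S,S^\dagger h]=1-\chi'$. Therefore

$$
[c,f_0]=c+Wc-\alpha\chi',\qquad W=\alpha h'S. \tag{A5}
$$

Let $\mathcal B$ be the band $|k-N/2|\le\zeta N/2+2$. It contains the support of $\chi'$, and $0\le\chi'\le(N+1)/(\zeta N)$.

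The operator $W$ is a weighted shift, so its norm is the largest modulus of its entries $\alpha h'(k)\mu_{k+1}$. Write $W=W_{\rm in}+W_{\rm out}$, where $W_{\rm in}$ contains the entries with $k,k+1\in\mathcal B$. For the remaining entries, $h'(k)\mu_{k+1}$ equals

$$
\frac1{N-k-1}\sqrt{\frac{k+1}{N-k}}\quad\text{(below the band)},\qquad
\frac1{k+2}\sqrt{\frac{N-k}{k+1}}\quad\text{(above it)}.
$$

Both are at most $2/N$, so $\|W_{\rm out}\|\le m$. Inside the band,

$$
h'=\left[\frac{1-\theta}{(N-k)(N-k-1)}+\frac{\theta}{(k+1)(k+2)}\right]-\theta'\left[\frac1{N-k-1}+\frac1{k+2}\right], \tag{A6}
$$

which gives $\|W_{\rm in}\|\le K$.

*Step 2: a weighted estimate.* We use an exponential weight, in the manner of Agmon [14]. Fix $\tau$ with $m/\sqrt{1-\zeta^2}<\tau<1$. Since $\mu_k^2\ge N^2/4-(k-N/2)^2$, there are constants $0<q<1$ and $d>0$ such that $\alpha\le q\tau\mu_k$ on $\mathcal B$ and on the $D=\lfloor dN\rfloor$ sites just below it.

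Set $w=1$ on $\mathcal B$, $w=q^{2j}$ on the $j$th of these lower sites, and $w=0$ elsewhere. Then $\alpha^2w(k)\le\tau^2\mu_k^2w(k-1)$ at every site except the lowest one in the support. There $\alpha^2w=\nu^2$, where $\nu=\alpha q^D$ is exponentially small.

For a unit vector $\psi$, put

$$
\psi_1=\sqrt w\,S\psi,\qquad \psi_2=\alpha\sqrt w\,\psi,\qquad \psi_0=\psi_1+\psi_2=\sqrt w\,c\psi.
$$

Summing over sites gives $\|\psi_2\|^2\le\tau^2\|\psi_1\|^2+\nu^2$. It follows that

$$
\|\psi_2\|\le\frac{\tau\|\psi_0\|+\nu}{1-\tau},\qquad
2\operatorname{Re}\langle\psi_0,\psi_1\rangle=\|\psi_0\|^2+\|\psi_1\|^2-\|\psi_2\|^2\ge\|\psi_0\|^2-\nu^2. \tag{A7}
$$

We also have $\|\psi_0\|\le\|c\psi\|$ and $\|\alpha\chi'\psi\|\le(N+1)\|\psi_2\|/(\zeta N)$.

*Step 3: a preliminary bound.* We now find $f$ and $\eta_0<\eta(m)$ such that every unit vector obeys

$$
\|e\psi\|\le\eta_0\|c\psi\|+K\nu. \tag{A8}
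$$

For $m<1/6$, take $\zeta=1/2$, $\tau=6m/5$ and $f=f_0$. With $\xi=k/N$, we have $\theta\le2\xi$ and $1-\theta\le2(1-\xi)$. Each of the two nonnegative terms in Eq. (A6) is then at most $[2+o(1)]/[N^2\xi(1-\xi)]$. Since $1/4\le\xi\le3/4$ up to $O(1/N)$, this gives $\|W\|\le4m/\sqrt3+o(1)$. Equation (A7) gives

$$
\|\alpha\chi'\psi\|\le[3m+o(1)]\|c\psi\|+K\nu.
$$

By Eq. (A5), Eq. (A8) holds with $\eta_0=5.4m<6m$.

For $1/6\le m<1$, take $f_1=f_0+\Lambda\sum_{j<\hat k}w(j)$ with a constant $\Lambda>0$. This adds $\Lambda wS$ to Eq. (A5). Using Eq. (A7), with a constant $K_0$ independent of $\Lambda$,

$$
\operatorname{Re}\langle c\psi,[c,f_1]\psi\rangle\ge(1-m)\|c\psi\|^2-K_0\|\psi_0\|^2-K_0\nu\|\psi_0\|+\frac\Lambda2\big(\|\psi_0\|^2-\nu^2\big).
$$

For $\Lambda=4K_0$, the right side is at least $(1-m)\|c\psi\|^2-K\nu^2$. The same estimates, with $\|\psi_1\|\le\|\psi_0\|+\|\psi_2\|$, give $\|[c,f_1]\psi\|\le K_1\|c\psi\|+K\nu$ for some $K_1\ge1$.

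Set $f=(1-m)f_1/(2K_1^2)$ and expand the square:

$$
\|e\psi\|^2\le\left[1-\frac{(1-m)^2}{2K_1^2}\right]\|c\psi\|^2+K\nu^2.
$$

The bracket defines $\eta_0^2<1$, and we put $\eta(m)=(1+\eta_0)/2$.

*Step 4: the sharp remainder.* The identity $cf\varphi_0=e\varphi_0+(1+f)c\varphi_0$ and Eqs. (A2) and (A8) give

$$
\|(1-P)fP\|\le K(N\epsilon+\nu).
$$

Replace $f$ by $PfP+(1-P)f(1-P)$. This changes $e$ by an exponentially small amount.

For $\psi\perp\varphi_0$, Eq. (A2) lets us absorb both this change and $K\nu$, so that $\|e\psi\|\le[\eta_0+o(1)]\|c\psi\|$. The vector $\varphi_0$ is now an eigenvector of $f$, with some eigenvalue $f_*$. Hence $e\varphi_0=(f_*-f-1)c\varphi_0$ has norm at most $KN\epsilon$.

Since $\|c(1-P)\psi\|\le\|c\psi\|$, every $\psi$ satisfies

$$
\|e\psi\|\le[\eta_0+o(1)]\|c\psi\|+KN\epsilon\|\psi\|.
$$

Squaring and using $\eta_0<\eta(m)$ proves Eq. (A4).

### 3. Steady state of the network

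Define

$$
X=\sum_i\kappa_ia_i^\dagger a_i+\sum_l\Gamma_lb_l^\dagger b_l,\qquad
Y=\sum_i\frac{g_i^2}{\kappa_i}c_i^\dagger c_i,\qquad
T=\sum_i\frac{g_i}{\kappa_i}\big(ic_i^\dagger a_i+\text{H.c.}\big),
$$

and write $x^2=\langle X\rangle$, $y^2=\langle Y\rangle$. The cross term $T$ plays the role that such terms have in hypocoercivity [15]. Using $[c_i,c_i^\dagger]=N_i-2\hat k_i$, we obtain the exact equations

$$
\begin{aligned}
\mathcal L^\dagger n_{\rm ph}&=-2X-\sum_i\big(ig_ia_i^\dagger c_i+\text{H.c.}\big),\\
\mathcal L^\dagger f_i&=ig_ia_i^\dagger(c_i+e_i)+\text{H.c.},\\
\mathcal L^\dagger T&=2Y-2\sum_i\frac{g_i^2}{\kappa_i}a_i^\dagger(N_i-2\hat k_i)a_i+\sum_i\Big[ig_ia_i^\dagger c_i+\frac{g_i}{\kappa_i}c_i^\dagger(\Delta_ia_i+B_i)+\text{H.c.}\Big].
\end{aligned}\tag{A9}
$$

*Upper bound.* For $u>0$, set

$$
F=n_{\rm ph}+(1+u)\sum_if_i-uT.
$$

The terms $ig_ia_i^\dagger c_i$ cancel in $\mathcal L^\dagger F$. The Cauchy–Schwarz inequality and Eq. (A4) give

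$$
\Big|\sum_ig_i\langle a_i^\dagger e_i\rangle\Big|\le x(\eta y+\omega),\qquad
\Big|\sum_i\frac{g_i}{\kappa_i}\langle c_i^\dagger(\Delta_ia_i+B_i)\rangle\Big|\le sxy,
$$

where $\omega^2=K\sum_ig_i^2N_i^2\epsilon_i^2/\kappa_i$. Since $|N_i-2\hat k_i|\le N_i$, every state satisfies

$$
\frac12\frac{d\langle F\rangle}{dt}\le-(1-ur)x^2-uy^2+[(1+u)\eta+us]xy+(1+u)\omega x.
$$

The quadratic form in $x,y$ is negative definite if $[(1+u)\eta+us]^2<4u(1-ur)$. For

$$
u=\frac{2-\eta(\eta+s)}{(\eta+s)^2+4r},
$$

this inequality is exactly Eq. (3), which also ensures $u>0$. Consequently,

$$
\frac{d\langle F\rangle}{dt}\le-K^{-1}(x^2+y^2)+K\omega^2. \tag{A10}
$$

In a steady state, Eqs. (A1) and (A10) give $x^2+y^2\le e^{-\mathcal I+O(\ln N)}$. This bounds $\bar n$ from above. The fidelity bound in Eq. (4) follows from Eq. (A3) and

$$
1-|\Psi\rangle\langle\Psi|\le n_{\rm ph}+\sum_i\big(1-|\varphi_i\rangle\langle\varphi_i|\big).
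$$

The excited fraction is then that of $\varphi_i$.

Since $g_i\|c_i\|\le K\sqrt N$, we have $-KN\le F\le K(N+n_{\rm ph})$. The empty network has $\langle n_{\rm ph}\rangle=\sum_l|\beta_l|^2=O(N)$ in the displaced frame. Integrating Eq. (A10) proves the transient bound in (i).

*Lower bound.* This part needs neither Eq. (3) nor $m_i<1$. Stationarity of $T$ gives $y^2\le rx^2+(1+s)xy$, and hence $y\le(1+s+\sqrt r)x$.

Split $x^2=x_a^2+x_b^2$ into its cavity and link parts. Stationarity of $\sum_lb_l^\dagger b_l$ gives $x_b^2\le sx_ax_b$. Since $c_i^\dagger c_i\ge\epsilon_i^2$,

$$
\sum_i\kappa_i\langle a_i^\dagger a_i\rangle\ge\frac{\sum_ig_i^2\epsilon_i^2/\kappa_i}{(1+s^2)(1+s+\sqrt r)^2}. \tag{A11}
$$

Together with Eq. (A1), this completes the proof of (i).

### 4. Saturation and lifetime

If $m_i>1$, then $\epsilon_i\ge|\alpha_i|-\|S_i\|\ge[N_i(m_i-1)-1]/2$. Equation (A11) gives $\bar n\ge N/K$. Stationarity of $n_{\rm ph}$ gives $x\le y$, and $Y\le KN$, so also $\bar n\le KN$.

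For one resonant link, the balance of total excitation in the original frame reads

$$
x_a^2=\Gamma\big[\operatorname{Re}(\beta^*\langle b\rangle)-\langle b^\dagger b\rangle\big]\le\frac\Gamma2\big(|\beta|^2-\langle b^\dagger b\rangle\big).
$$

Both $x_a^2$ and $|\beta|^2$ are of order $N$, so the normalized transmission is reduced by a finite amount. In case (i), the displaced link holds exponentially few photons, so the transmission is exponentially close to one. This proves (ii).

In the displaced frame, all jump operators annihilate $|\Psi\rangle$, and $\|H\Psi\|^2=\sum_ig_i^2\|c_i\varphi_i\|^2$. Therefore

$$
\big\|\mathcal L(|\Psi\rangle\langle\Psi|)\big\|_1\le2\|H\Psi\|\le e^{-\mathcal I/2+O(\ln N)}.
$$

The evolution contracts the trace norm, and integration in time proves (iii).

## Appendix B: Spontaneous emission

### 1. Minimum local field

The population equation of one atom is unaffected by dephasing and detuning. In a steady state it gives

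$$
\gamma p=2g\operatorname{Im}\langle\sigma^+a_i\rangle\le2|g|\sqrt{p\,\langle a_i^\dagger a_i\rangle},
$$

which proves (iv).

### 2. Saturation of the single-atom dark mode

Projection onto a dark subspace by strong damping is a standard idea [16,17]. Photon blockade through a dark state of one emitter and two cavities was studied in Ref. [18]. Here we need a second-order error bound in the steady state, with no cutoff on photon number.

Work in the original frame and write $\mathcal L=\lambda\mathcal L_0+\mathcal L_1$. The slow part $\mathcal L_1$ contains the drive, link loss and spontaneous emission. Let $H_0$ be the Hamiltonian in $\mathcal L_0$, and let $\hat n$ be the total excitation number. Constants are now independent of $\lambda$.

Let $P$ project on the states annihilated by all $a_i$ and all $Q_i=g_i\sigma_i^-+v_ib$. On such a state, every product of two atomic or link lowering operators is proportional to $(\sigma_1^-)^2=0$. The range of $P$ is therefore spanned by the vacuum and

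$$
|{\rm CD}\rangle=\cos\vartheta\Big(b^\dagger-\sum_i\frac{v_i}{g_i}\sigma_i^+\Big)|{\rm vac}\rangle.
$$

Both $b$ and $\sigma_i^-$ preserve this range. Put $R=\hat n(1-P)$, so that $R\ge1-P$ and $R\ge\sum_ia_i^\dagger a_i$. We construct an operator $Z\ge0$ with $ZP=0$ and $\mathcal L_0^\dagger Z\le-R$.

*Large excitation numbers.* Without atoms, $\mathcal L_0$ has no undamped field mode, because $a_i=0$ forces $v_ib=0$. The matrix Lyapunov equation then gives a positive, number-conserving quadratic form $G$ in the fields whose time derivative is minus the photon number. The atoms add terms linear in the fields. Hence $\mathcal L_0^\dagger G\le-\hat n/2$ on all sectors with $n>n_0$, for some $n_0\ge1$.

*Small excitation numbers.* The sectors $n\le n_0$ form a finite-dimensional space. The operator $H_0-i\sum_i\kappa_ia_i^\dagger a_i$ commutes with $P$. An eigenvector with real eigenvalue has $a_i\psi=0$ and $Q_i\psi=a_iH_0\psi=0$, so it is dark. All other states decay between jumps, and at most $n_0$ jumps can occur. Thus

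$$
Z_0=\int_0^\infty e^{t\mathcal L_0^\dagger}R\,dt
$$

converges on this space. It is nonnegative, commutes with $\hat n$, and obeys $Z_0P=0$ and $\mathcal L_0^\dagger Z_0=-R$.

*Joining the two.* Set $Z=Z_0$ for $n\le n_0$ and $Z=2G+\|Z_0\|$ for $n>n_0$. Jumps from $n_0+1$ to $n_0$ encounter $Z_0\le2G+\|Z_0\|$, so $\mathcal L_0^\dagger Z\le-R$ everywhere.

The operator $\mathcal L_1^\dagger Z$ is a quadratic polynomial in the fields plus a finite-rank term. Its dark block $P(\mathcal L_1^\dagger Z)P$ vanishes, because $ZP=0$ and the slow jumps preserve the dark subspace. Stationarity of $Z$ therefore gives

$$
\lambda\langle R\rangle\le K\big(\langle R\rangle+\langle R\rangle^{1/2}\big),
$$

so $\bar n\le\langle R\rangle=O(\lambda^{-2})$.

For any observable $O=POP$, we have $\mathcal L_0^\dagger O=2\sum_i\kappa_ia_i^\dagger Oa_i$, whose mean is $O(\langle R\rangle)$. Also,

$$
\langle\mathcal L_1^\dagger O\rangle=\langle P(\mathcal L_1^\dagger O)P\rangle+O(\langle R\rangle^{1/2}).
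$$

Thus $P\rho P$, whose trace is $1-O(\lambda^{-2})$, solves the projected stationary equations up to $O(\lambda^{-1})$. These are the two-level Bloch equations with drive $\mathcal E\cos\vartheta$ and amplitude decay rate $\Gamma_D$. Their unique solution is Eq. (6).

Atom $i$ has excitation probability $(v_i/g_i)^2\cos^2\vartheta\,P_{\rm CD}+O(\lambda^{-1})$, which tends to a positive limit. Equation (5), with $g=\lambda g_i$, supplies the matching lower bound on $\bar n$ and completes (v).

## Appendix C: Parameters

For all $m_i\le m<1/6$, Eq. (3) holds if $36(1+r)m^2+6sm<1$. For example, $r=s=1$ allows $m<1/12$.

The cavity rates and collective couplings used for Fig. 3 of Ref. [5] give $r\approx38$ and $s\approx13$. With those rates and $\gamma=0$, result (i) is guaranteed only for $m\lesssim0.01$, while (iii) covers all $m<1$.

That experiment has $\gamma/2\pi=5.2$ MHz and $\gamma_\perp/2\pi=2.96$ MHz, with saturation photon numbers $n_{\rm sat}=\gamma\gamma_\perp/(4g_{\max}^2)$ of 40 and 20. Equation (5) gives $\langle a_i^\dagger a_i\rangle\ge(\gamma/\gamma_\perp)\,n_{\rm sat}\,p$. In that model, exciting any atom to $p=1/4$ requires more than 17 photons on average in the first cavity, or more than 8 in the second. Its saturation is therefore accompanied by a local field of many photons.
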